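\documentclass[11pt, reqno]{amsart}
\usepackage{geometry,amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Gaps between directions in Fuchsian groups]{The Gap Distribution of Directions in Fuchsian Groups: Rate, Density and Tail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For finitely generated Fuchsian groups, we show that the gap distribution of the directions of an orbit converges with a power saving, and that its limit $F$ is $C^1$. If the group is thin, with critical exponent $\delta$, then $1-F(s)\sim As^{-\delta}$ for an explicit $A>0$, and $s^{1+\delta}F'(s)$ is a singular function. In particular $F$ is not $C^{1,\alpha}$ for any $\alpha>\delta$.
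\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the gaps between the directions of a group orbit, seen from the center of the Poincar\'e disk $\DD$. Let $\Gamma_0$ be a finitely generated, non-elementary, discrete group of isometries of $\DD$. Torsion, reflections and parabolic elements are allowed. Write $\Lambda$ for its limit set, $\delta$ for its critical exponent and $\mu$ for its Patterson--Sullivan probability measure. The group is \emph{thin} if it has infinite covolume, which is equivalent to $\delta<1$.

For lattices, the pair correlation of directions was found by Boca, Popa and Zaharescu \cite{BPZ14}, Kelmer and Kontorovich \cite{KK15}, and Risager and S\"odergren \cite{RS17}. The gap distribution was found by Marklof and Vinogradov \cite{MV18}. A rate of convergence for a related finite volume problem, the slope gaps of lattice surfaces, is due to Osman, Southerland and Wang \cite{OSW24}.

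The first thin case was treated by Zhang \cite{Zh17}, for the orbit of a boundary point under a Schottky group generated by three reflections. He proved that the limiting gap distribution $F$ exists, is continuous, vanishes near $0$ and has total mass $1$. He also plotted histograms of the density and stated the expectation that the derivative exists outside a countable set. Lutsko \cite{Lu21} proved existence and continuity for interior orbits of general geometrically finite groups. He expressed the limit as a double integral of an infinite product, and differentiated this expression to get a formula for the density. In \cite{Lu22} he treated orbits of cusps, with a closer study of one Hecke group. To our knowledge, no rate of convergence, tail asymptotic or sharp regularity statement for $F$ was known for thin groups. We obtain all three, in the settings of both \cite{Zh17} and \cite{Lu21}.

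The two settings merge in the hyperboloid model. Give $\RR^3$ the form $\ip uv=u_0v_0-u_1v_1-u_2v_2$. Identify $\DD$ with $\{\ip uu=1,\ u_0>0\}$, with center $o=(1,0,0)$, and $\partial\DD$ with $\RR/2\pi\mathbb Z$. The \emph{direction} of $u$ is $\theta(u)=\arg(u_1+iu_2)$, where $\arg 0=0$. Fix a vector $z_*$ with positive first coordinate, put $q=\ip{z_*}{z_*}$, and assume one of the following:
\begin{itemize}
\item[(I)] $q>0$ (an interior point);
\item[(B)] $q=0$ and $\theta(z_*)\notin\Lambda$ (a horocycle at a boundary point outside $\Lambda$).
\end{itemize}
Let $Z=\Gamma_0z_*$ and $Z_X=\{u\in Z: u_0\le X\}$. For an arc $\II$, let $\Aa_{X,\II}$ be the ordered list, with multiplicity, of the directions of $Z_X$ lying in $\II$. Let $N_{X,\II}(\ell)$ be the number of gaps between consecutive members of this list that are longer than $\ell$.

In case (B) the horocycle $\{p\in\DD:\ip pu=1\}$ has Euclidean curvature $u_0+1$. So the setting of \cite{Zh17} is (B), with $X=T^2-1$. The ball of radius $t$ in \cite{Lu21} is case (I), with $q=4$ and $X=2\cosh t$.

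We describe the limit through two random variables. By Selberg's lemma, $\Gamma_0$ has a torsion-free, orientation-preserving subgroup $\Gamma$ of finite index. Let $\Rr$ be a finite set of representatives for the $\Gamma$-orbits in $Z$. Put
\[
n(\xi)=(1,\cos\xi,\sin\xi),\qquad h_u(\xi)=\ip u{n(\xi)} .
\]
Let $\PP$ be the probability measure on pairs $(z,\xi)\in\Rr\times\Lambda$ proportional to $h_z(\xi)^{-\delta}d\mu(\xi)$, and let $\ee$ be its expectation. For $u\in Z$ define
\begin{equation}\label{xy}
x_u=h_z\Big(\frac{h_u'}{h_u}-\frac{h_z'}{h_z}\Big),\qquad y_u=\frac{h_u}{h_z},
\end{equation}
and
\[
G_\pm(z,\xi)=\inf\{\pm x_u(\xi): u\in Z,\ y_u(\xi)<1,\ \pm x_u(\xi)>0\},\qquad G_0=G_++G_-,
\]
where $\inf\emptyset=\infty$. For an observer at $\xi$, the numbers $G_\pm$ are the rescaled gaps on the two sides of $z$ at the moment when $z$ first comes into view.

Our main result is the following.

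\begin{thm}\label{main}
Define, for $s>0$,
\begin{equation}\label{formula}
F(s)=1-\ee\Big[\min\Big(1,\frac{G_+}s\Big)^\delta+\min\Big(1,\frac{G_-}s\Big)^\delta-\min\Big(1,\frac{G_0}s\Big)^\delta\Big].
\end{equation}
Then $F$ is nondecreasing, $F(0+)=0$ and $F(\infty)=1$. Moreover:
\begin{enumerate}
\item[(i)] There are $c_0,\eta>0$ such that, uniformly in $X\ge1$, $s>0$ and all arcs $\II$,
\begin{align*}
\#\Aa_{X,\II}&=c_0\mu(\II)X^\delta+O(X^{\delta-\eta}),\\
N_{X,\II}(s/X)&=c_0\mu(\II)X^\delta\,(1-F(s))+O(X^{\delta-\eta}).
\end{align*}
\item[(ii)] $F$ is $C^1$ on $(0,\infty)$, and $F'(s)=\delta s^{-1-\delta}V(s)$, where
\[
V(s)=\ee\big[G_+^\delta\one\{G_+\le s\}+G_-^\delta\one\{G_-\le s\}-G_0^\delta\one\{G_0\le s\}\big].
\]
\end{enumerate}
If $\Gamma_0$ is thin, then in addition:
\begin{enumerate}
\item[(iii)] The constant $A=\ee[G_+^\delta+G_-^\delta-G_0^\delta]$ is positive and finite. (The integrand means $\min(G_+,G_-)^\delta$ if $G_0=\infty$.) For large $s$,
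\[
0\le 1-F(s)-As^{-\delta}\ll s^{-1},
\]
and the upper bound improves to $s^{-1-\delta}$ if $\Gamma_0$ has no parabolic elements.
\item[(iv)] $V$ is nonconstant and locally of bounded variation, and $V'=0$ almost everywhere. If $\alpha>\delta$, then $F'$ is not $\alpha$-H\"older on any open interval where $V$ is nonconstant. In particular $F$ is not $C^2$.
\end{enumerate}
\end{thm}

Thus, if $\mu(\II)>0$, the empirical gap distribution function differs from $F$ by $O(X^{-\eta}/\mu(\II))$ in the supremum norm. By (ii) we have $sF'(s)\le 2\delta$, so the same bound holds when gaps are scaled by $T^2$ or $e^t$ instead of $X$. Part (ii) confirms Zhang's expectation for the limit $F$, with no exceptional points.

For a class of groups that contains those of \cite{Zh17}, the regularity in (iv) is attained.

\begin{thm}\label{staircase}
Assume (B), and that $\Gamma_0$ has no parabolic elements.
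\begin{enumerate}
\item[(i)] The number $s_0=\operatorname{ess\,inf}\min(G_+,G_-)$ is positive. We have $F=0$ on $(0,s_0]$ and $F'>0$ on $(s_0,\infty)$.
\item[(ii)] $F'$ is locally H\"older of exponent $\delta/2$ everywhere, and of exponent $\delta$ outside a discrete set.
\item[(iii)] There is a closed set $\Sigma$ of Hausdorff dimension exactly $\delta$ such that $F(s)=a-bs^{-\delta}$ on each component of $(0,\infty)\setminus\Sigma$, with $a,b$ depending on the component. For $\alpha>\delta$, $F$ is not $C^{1,\alpha}$ near any point of $\Sigma$.
\end{enumerate}
\end{thm}

A typical gap has length about $X^{-1}$, while the mean gap has length about $X^{-\delta}$. The heavy tail accounts for the difference. In fact $F$ governs the gaps at every scale from $X^{-1}$ up to $1$. Let $d_1,d_2,\dots$ be the gaps of $Z_X$ on the whole circle, and let $N_X(\ell)$ be the number of them that exceed $\ell$.

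\begin{cor}\label{scales}
Let $\Gamma_0$ be thin and without parabolic elements. Uniformly for $1/X\le\ell\le1$,
\[
N_X(\ell)=c_0X^\delta\,(1-F(X\ell))\,\big(1+O(\ell^{\eta/2})\big).
\]
As $X\to\infty$, the moment $(c_0X^\delta)^{-1}\sum_i(Xd_i)^\beta$ tends to $\int s^\beta dF(s)<\infty$ if $0<\beta<\delta$. It equals $\delta A\log X+O(1)$ if $\beta=\delta$.
\end{cor}

We do not treat base points at cusps, and we do not optimize $\eta$.

The analytic input is an effective bisector count (Theorem \ref{bisector}). Using such a count after pulling a configuration back to the base point is an idea of \cite{KK15,RZ17,Zh17}. The difference here is that we never classify the pairs of neighbors in $Z_X$. We insert the orbit points in order of size and record which gap each one destroys and which two it creates. This bookkeeping is familiar from Farey mediants and from interval splitting processes \cite{Ka76,BD87}. It leads to \eqref{formula}, in which the tail comes from the strict concavity of $r\mapsto r^\delta$. Power laws for the complementary intervals of the limit set itself are a classical topic of renewal theory; see \cite{La89}.

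\medskip
\noindent\textbf{Notation.} We use $f\ll g$ and $f=O(g)$ interchangeably, and $f\asymp g$ means $f\ll g\ll f$. Implied constants depend only on $\Gamma_0$, $\Gamma$, $z_*$ and $\Rr$, unless we say otherwise. The letter $z$ always denotes an element of $\Rr$. For $\gamma\in\Gamma$ we put $t(\gamma)=d(o,\gamma o)$, $\gamma^+=\theta(\gamma o)$ and $\gamma^-=\theta(\gamma^{-1}o)$.

\medskip
\noindent\textbf{Plan of the paper.} Section \ref{seccount} states the counting results we need. Section \ref{seccompare} compares sizes and directions of orbit points with the functions \eqref{xy}. Section \ref{secinsert} describes gaps by insertion. Section \ref{secrate} proves Theorem \ref{main}(i), and Section \ref{seclimit} proves the remaining statements. The appendix derives Theorem \ref{bisector} from exponential mixing.

\section{Counting in Sectors}\label{seccount}

The group $\Gamma$ is geometrically finite and has the same $\Lambda$, $\delta$ and $\mu$ as $\Gamma_0$. We use three standard facts.
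\begin{itemize}
\item[(P1)] $\Lambda$ has Hausdorff dimension $\delta$, and $\#\{\gamma\in\Gamma:e^{t(\gamma)}\le Y\}\ll Y^\delta$. The measure $\mu$ is supported on $\Lambda$, and $\mu(\gamma E)=\int_E|\gamma'|^\delta d\mu$ \cite{Pa76,Su79,Su84}.
\item[(P2)] $\mu(\JJ)\ll|\JJ|^\kappa$ for every arc $\JJ$. Here $\kappa=\delta$ if there are no parabolic elements, and $\kappa=2\delta-1>0$ otherwise \cite{Su84,SV95}.
\item[(P3)] Every point of $\Lambda$ is conical or parabolic \cite{BM74}.
\end{itemize}

\begin{thm}\label{bisector}
There are $c_\Gamma>0$ and $\eta_0\in(0,\delta)$ such that, for all arcs $\II,\JJ$ and all $Y>0$,
\[
\#\{\gamma\in\Gamma:\gamma^+\in\II,\ \gamma^-\in\JJ,\ e^{t(\gamma)}\le Y\}=c_\Gamma\mu(\II)\mu(\JJ)Y^\delta+O(Y^{\delta-\eta_0}).
\]
\end{thm}

The asymptotic is in \cite{Ro03,OS13}, and versions with an error term are in \cite{BKS10,MO15}. We claim no novelty for it. We need it for every $\delta$ and uniformly in the arcs, so a proof is given in Appendix \ref{app}.

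\section{Comparing Sizes and Directions}\label{seccompare}

Nontrivial elements of $\Gamma$ have all their fixed points in $\Lambda$, so $\Gamma$ acts freely on $Z$. Distinct vectors of $Z$ are not proportional. This is clear in case (I). In case (B), an element of $\Gamma_0$ that fixes $\theta(z_*)$ has finite order, so it fixes $z_*$. Note also that $h_z\asymp1$ on a neighborhood of $\Lambda$.

Let $t=t(\gamma)$ and $\xi=\gamma^-$. Then $\gamma$ is the rotation by $-\xi$, followed by the map
\[
u\mapsto(u_0\cosh t-u_1\sinh t,\ u_1\cosh t-u_0\sinh t,\ u_2),
\]
followed by another rotation. Hence, for $u\in Z$,
\begin{equation}\label{cartan}
(\gamma u)_0=\tfrac12e^th_u(\xi)+O(e^{-t}u_0),\qquad
\theta(\gamma u)=\gamma^++\arctan\frac{h_u'(\xi)}{\tfrac12e^th_u(\xi)+O(e^{-t}u_0)} .
\end{equation}
The second formula holds whenever its denominator is positive.

\begin{lem}\label{basic}
\begin{enumerate}
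\item[(a)] $(\gamma z)_0\asymp e^{t(\gamma)}$ and $\theta(\gamma z)=\gamma^++O(e^{-t(\gamma)})$. Also $\#Z_Y\ll Y^\delta$ for all $Y>0$.
\item[(b)] $1/u_0\ll h_u(\xi)\ll u_0$ for $u\in Z$ and $\xi\in\Lambda$.
\item[(c)] For $u\in Z\setminus\{z\}$ we have $\ip uz\gg u_0$. The Euclidean norms of $u-z$ and of the cross product $z\times u$ are $\gg1$.
\end{enumerate}
\end{lem}

\begin{proof}
The points $\gamma^-$ accumulate only on $\Lambda$, so $h_z(\gamma^-)\gg1$ with finitely many exceptions. Now (a) follows from \eqref{cartan} and (P1).

The upper bound in (b) is trivial. For the lower bound write $u=\gamma z$. Then
\begin{equation}\label{cocycle}
h_{\gamma z}(\xi)=\ip z{\gamma^{-1}n(\xi)}=h_{\gamma o}(\xi)\,h_z(\gamma^{-1}\xi),
\end{equation}
and $h_{\gamma o}\ge e^{-t(\gamma)}\gg1/u_0$.

By (a), the vectors $u/u_0$ accumulate only on the compact set $n(\Lambda)$, where $\ip\cdot z$ and $|z\times\cdot|$ are positive. This gives (c) for large $u_0$. For the finitely many other $u$, use that $u$ and $z$ are not proportional.
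\end{proof}

We need two formulas for inner products. The first is
\begin{equation}\label{iplimit}
2\ip uz=q\,(y_u+y_u^{-1})+y_ux_u^2\qquad\text{on }\Lambda .
\end{equation}
To check it, rotate so that $\xi=0$. Then $u_0-u_1=h_u$, $u_2=-h_u'$ and $u_0+u_1=(q+h_u'^2)/h_u$, and likewise for $z$. Substitute these in
\[
2\ip uz=(u_0-u_1)(z_0+z_1)+(u_0+u_1)(z_0-z_1)-2u_2z_2 .
\]
For the second, let $w,v\in Z$ have $w_0\le v_0$, and let $\phi$ be the angle between their directions. Then
\begin{equation}\label{ipfinite}
\ip wv\le 2q\,v_0/w_0+\tfrac12w_0v_0\phi^2 .
\end{equation}
This follows from $1-\cos\phi\le\phi^2/2$ and $w_0-q/w_0\le(w_1^2+w_2^2)^{1/2}\le w_0$, together with the same bounds for $v$.

\begin{lem}\label{approx}
Let $L$ be large, $0<\varepsilon\le L^{-3}$, $u\in Z_L$ and $\zeta\in\Lambda$. On the $\varepsilon$-neighborhood of $\zeta$, the functions $x_u$ and $y_u$ vary by $O(L^4\varepsilon)$. If $\gamma^-$ lies in this neighborhood, $e^{-t(\gamma)}\le\varepsilon$ and $v=\gamma z$, then
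\begin{gather*}
v_0=\tfrac12e^{t(\gamma)}h_z(\zeta)(1+O(\varepsilon)),\qquad (\gamma u)_0/v_0=y_u(\zeta)+O(L^6\varepsilon),\\
v_0\,\big(\theta(\gamma u)-\theta(v)\big)=x_u(\zeta)+O(L^6\varepsilon).
\end{gather*}
\end{lem}

\begin{proof}
We have $h_u,h_u',h_u''\ll L$. By Lemma \ref{basic}(b), it follows that $h_u\gg1/L$ throughout the neighborhood. So $x_u',y_u'\ll L^4$ there. With $t=t(\gamma)$, formula \eqref{cartan} gives
\[
(\gamma u)_0=\tfrac12e^th_u(\gamma^-)\big(1+O(L^2e^{-2t})\big),\qquad
\theta(\gamma u)=\gamma^++2e^{-t}\frac{h_u'}{h_u}(\gamma^-)+O(L^6e^{-3t}).
\]
The same holds for $z$ in place of $u$, with $L$ replaced by $1$. Combine these formulas and move from $\gamma^-$ to $\zeta$.
\end{proof}

\section{Describing Gaps by Insertion}\label{secinsert}

List $Z$ so that $u_0$ is nondecreasing, and call $w$ \emph{older} than $v$ if it comes earlier in the list. View $\II$ as an interval. Start with its two endpoints, and insert in order the directions that fall in $\II$. Inserting $\theta(v)$ replaces one gap, of length $g_0(v)$, by two gaps. Let $g_+(v)$ be the length of the new gap on the counterclockwise side and $g_-(v)$ that of the other, so that $g_0=g_++g_-$. If $\theta(v)$ is already present, one new gap has length zero. Summing the changes gives, for $\ell>0$,
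\begin{equation}\label{telescope}
N_{X,\II}(\ell)=\sum_{v\in Z_X,\ \theta(v)\in\II}\big(\one\{g_+(v)>\ell\}+\one\{g_-(v)>\ell\}-\one\{g_0(v)>\ell\}\big)+O(1).
\end{equation}
The numbers $g_\pm(v)$ do not depend on $X$. By Lemma \ref{approx}, the natural model for $v_0g_\pm(v)$, where $v=\gamma z$, is $G_\pm$ at a limit point near $\gamma^-$. Put
\[
m=\min(G_+,G_-),\qquad M=\max(G_+,G_-).
\]

\begin{lem}\label{minbound}
There is a constant $C_1$ such that $m\le C_1$ almost surely.
\end{lem}

\begin{proof}
Fix $z$, and consider the open sets $O_u=\{h_u<h_z\}\subset\partial\DD$ for $u\in Z$. If $\xi\in\Lambda$ is conical, then $h_{\gamma o}(\xi)$ takes arbitrarily small values. By \eqref{cocycle}, $\xi$ lies in some $O_u$.

If $\xi$ is parabolic, pass to the upper half-plane so that $\xi=\infty$ and some $P\in\Gamma$ is translation by $1$. Let $\tilde z$ be the point of the closed half-plane that corresponds to $z$. For real $\zeta$,
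\[
h_{P^{\pm1}z}(\zeta)/h_z(\zeta)=|\zeta-\tilde z\mp1|^2/|\zeta-\tilde z|^2 .
\]
So $O_{Pz}\cup O_{P^{-1}z}$ contains a punctured neighborhood of $\xi$.

By (P3) and compactness, finitely many $O_u$ cover all but finitely many points of $\Lambda$. For each of these $u$, the function $x_u$ is bounded on $\Lambda$. It has finitely many zeros, because it is a rational function of $e^{i\xi}$ and $h_u/h_z$ is not constant. Finally, $m\le|x_u|$ on $O_u\cap\{x_u\ne0\}$, and $\mu$ has no atoms.
\end{proof}

In case (I), a much older point can have nearly the same direction as $v$. The next lemma shows that this is rare. For $S,H\ge1$, call $v\in Z$ \emph{shadowed} if some $w\in Z$ has $w_0<v_0/H$ and $|\theta(w)-\theta(v)|<S/v_0$. Let
\[
B_z(S,H)=\{\xi\in\Lambda: y_u(\xi)<1/H\text{ and }|x_u(\xi)|<S\text{ for some }u\in Z\}.
\]

\begin{lem}\label{shadow}
The set $Z_X$ has $O(SH^{-\delta}X^\delta)$ shadowed elements, and $\mu(B_z(S,H))\ll SH^{-\delta}$.
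\end{lem}

\begin{proof}
Consider the $v$ with $Y<v_0\le2Y$ whose directions lie in a given arc of length $1/Y$. By \eqref{ipfinite}, any two of them have bounded inner product. Move one of them into $\Rr$ by an element of $\Gamma$. Lemma \ref{basic}(c) then shows that there are $O(1)$ of them. Hence each $w$ shadows $O(S)$ vectors with $Y<v_0\le2Y$. There are $O((Y/H)^\delta)$ possible $w$. Summing over dyadic $Y$ proves the first claim.

Let $K\subset B_z(S,H)$ be compact. There are a finite subset of $Z$ and a number $b>0$ such that, at each point of $K$, some $u$ in this subset has $y_u<1/H-b$ and $|x_u|<S-b$. Let $W$ be the $\varepsilon$-neighborhood of $K$; it is a finite union of arcs. If $\varepsilon$ is small, Lemma \ref{approx} shows that $\gamma z$ is shadowed whenever $\gamma^-\in W$ and $t(\gamma)$ is large. By Theorem \ref{bisector}, there are $(c_\Gamma\mu(W)+o(1))Y^\delta$ such $\gamma$ with $e^{t(\gamma)}\le Y$. The first claim and Lemma \ref{basic}(a) now give $\mu(K)\le\mu(W)\ll SH^{-\delta}$. The implied constant does not depend on $K$.
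\end{proof}

\begin{lem}\label{laws}
Almost surely $m>0$, and each finite value among $G_+,G_-,G_0$ equals $x_u(\xi)-x_w(\xi)$ for some $u\neq w$ in $Z$. On $(0,\infty)$, the laws of $G_+,G_-,G_0$ have no atoms and are carried by a Borel set of Hausdorff dimension at most $\delta$.
\end{lem}

\begin{proof}
By Lemma \ref{shadow}, almost every $\xi$ has the following property: for each integer $S$ there is an $H$ with $\xi\notin B_z(S,H)$. By \eqref{iplimit} and Lemma \ref{basic}(c), only finitely many $u$ then satisfy $y_u<1$ and $|x_u|<S$. So the infima defining $G_\pm$ are attained when they are finite. Since $x_z=0$, this proves the first sentence.

The function $x_u-x_w=h_z\cdot(\log(h_u/h_w))'$ is rational in $e^{i\xi}$ and smooth near $\Lambda$. We claim that it is not constant. In case (I) it vanishes where $h_u/h_w$ is maximal, but not identically. In case (B) we may assume $u\ne z$, and it has a pole at $\theta(u)$. So its level sets are finite, and hence $\mu$-null. It maps $\Lambda$ onto a compact set of dimension at most $\delta$. There are countably many such functions, which proves the second sentence.
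\end{proof}

\section{The Rate of Convergence}\label{secrate}

Let $X$ be large, and set
\[
\varepsilon=\frac{2\pi}{\lceil X^{\eta_0/2}\rceil},\qquad\tau=\varepsilon^{1/3},\qquad L=\tau^{-\kappa/7},\qquad H=L^{1/2},\qquad S=L^{\delta/4}.
\]
Then $S$ is comparable to a fixed positive power of $X$, and
\begin{equation}\label{params}
L^6\varepsilon=o(\tau^2),\quad H+S^2=o(L),\quad SH^{-\delta}=1/S,\quad L^\delta(\tau L)^{\kappa/2}\le L^{-2},\quad\tau\le1/S .
\end{equation}
Put $c_0=2^\delta c_\Gamma\sum_{z\in\Rr}\int h_z^{-\delta}d\mu$.

\begin{prop}\label{births}
Let $*\in\{+,-,0\}$. Uniformly for $0<s<S$ and all arcs $\II$,
\[
\#\{v\in Z_X:\theta(v)\in\II,\ g_*(v)>s/X\}=c_0\mu(\II)X^\delta\,\ee\big[\min(1,G_*/s)^\delta\big]+O(X^\delta/S).
\]
The formula also holds if the condition on $g_*$ is dropped and the expectation is replaced by $1$.
\end{prop}

\begin{proof}
Fix $z$. We count the vectors $v=\gamma z$ with $\gamma\in\Gamma$, and sum over $z$ at the end. Write $B=B_z(S,H)$ and $U=Z_L\setminus\{z\}$.

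\smallskip
\emph{Step 1: regular points.} Call $\zeta\in\Lambda$ \emph{regular} if $\zeta\notin B$ and
\[
|y_u(\zeta)-1|>\tau\quad\text{and}\quad|x_u(\zeta)|>\tau\qquad\text{for all }u\in U .
\]
We have
\[
h_z\cdot(y_u-1)=h_{u-z},\qquad h_ux_u=h_zh_u'-h_uh_z'=(z\times u)\cdot n(\xi),
\]
where the last product is the Euclidean one. By Lemma \ref{basic}(c), both right sides have the form $a_0+a_1\cos\xi+a_2\sin\xi$ with $|a|\gg1$. For small $\rho$, the set where such a function has absolute value at most $\rho$ is covered by two arcs of length $O(\rho^{1/2})$. We apply this with $\rho\asymp\tau L$. By (P2), Lemma \ref{shadow} and \eqref{params}, the irregular points have measure
\[
\ll SH^{-\delta}+L^\delta(\tau L)^{\kappa/2}\ll1/S .
\]
Partition the circle into arcs of length $\varepsilon$. Call an arc $\JJ$ of the partition \emph{good} if it contains a regular point, and fix such a point $\zeta_\JJ$. The other arcs have total measure $O(1/S)$.

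\smallskip
\emph{Step 2: discarded elements.} Only elements with $e^{t(\gamma)}\ll X$ occur below. Among them we discard those for which one of the following holds:
\begin{enumerate}
\item $\gamma^-$ is not in a good arc;
\item $e^{t(\gamma)}<X^{1/2}$;
\item $\gamma z$ is shadowed;
\item $\gamma^+$ is within $S^2X^{-1/2}$ of an endpoint of $\II$.
\end{enumerate}
By Theorem \ref{bisector}, (P1), (P2) and Lemma \ref{shadow}, the number discarded is
\[
\ll X^\delta/S+X^{\delta-\eta_0}/\varepsilon+X^{\delta/2}+X^\delta(S^2X^{-1/2})^\kappa\ll X^\delta/S .
\]
For every remaining $\gamma$, Lemma \ref{basic}(a) shows that $\theta(v)\in\II$ if and only if $\gamma^+\in\II$. It also shows that $\theta(v)$ is farther than $S/v_0$ from the endpoints of $\II$.

\smallskip
\emph{Step 3: the two new gaps.} For a good arc $\JJ$, put
\[
D_\pm=\min\Big(\{S\}\cup\{\pm x_u(\zeta_\JJ):u\in U,\ y_u(\zeta_\JJ)<1,\ \pm x_u(\zeta_\JJ)>0\}\Big)\ge\tau ,
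\]
and $D_0=D_++D_-$. We claim that
\begin{align}
\min(G_\pm(z,\zeta),S)&=D_\pm(1+O(\tau))&&\text{if }\zeta\in\JJ\cap\Lambda\setminus B,\label{model}\\
\min(v_0g_\pm(v),S)&=D_\pm(1+O(\tau))&&\text{if $\gamma$ remains, }\gamma^-\in\JJ,\ \gamma^+\in\II.\label{actual}
\end{align}

First we check that only $u\in U$ matter. In \eqref{model}, a vector $u$ with $y_u(\zeta)<1$ and $|x_u(\zeta)|<S$ has $y_u(\zeta)\ge1/H$. So $\ip uz\ll H+S^2$ by \eqref{iplimit}. In \eqref{actual}, an older vector $w=\gamma u$ at angle less than $S/v_0$ from $v$ has $v_0/H\le w_0\le v_0$. So $\ip uz=\ip wv\ll H+S^2$ by \eqref{ipfinite}. In both cases $u\in U$, by Lemma \ref{basic}(c) and \eqref{params}.

For $u\in U$, all the errors in Lemma \ref{approx} are $o(\tau^2)$. Since $\zeta_\JJ$ is regular, the three conditions
\[
y_u(\zeta_\JJ)<1,\qquad y_u(\zeta)<1,\qquad\gamma u\text{ is older than }v
\]
are equivalent. For the same reason, the three numbers $x_u(\zeta_\JJ)$, $x_u(\zeta)$ and $v_0(\theta(\gamma u)-\theta(v))$ have the same sign. They also differ by $o(\tau^2)$. As $D_\pm\ge\tau$, this proves \eqref{model} and \eqref{actual}.

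\smallskip
\emph{Step 4: counting.} If $v_0\le X$, then $v_0s/X<S$. So truncating $v_0g_+$ and $v_0g_-$ at $S$ does not affect the inequality $v_0g_*(v)>v_0s/X$. Let $\gamma$ be a remaining element with $\gamma^-\in\JJ$ and $\gamma^+\in\II$. By \eqref{actual} and Lemma \ref{approx}, the pair of conditions $v_0\le X$, $g_*(v)>s/X$ is implied by, and implies, an inequality of the form
\[
e^{t(\gamma)}\le\frac{2X}{h_z(\zeta_\JJ)}\min(1,D_*/s)\,(1+O(\tau)).
\]
By Theorem \ref{bisector}, the number of all $\gamma$ with $\gamma^+\in\II$ and $\gamma^-\in\JJ$ that satisfy such an inequality is
\[
c_\Gamma(2X)^\delta\mu(\II)\mu(\JJ)\,h_z(\zeta_\JJ)^{-\delta}\min(1,D_*/s)^\delta+O\big(\tau\mu(\JJ)X^\delta+X^{\delta-\eta_0}\big).
\]
Since $s<S$, \eqref{model} gives $\min(1,D_*/s)=\min(1,G_*/s)(1+O(\tau))$ on $\JJ\cap\Lambda\setminus B$. Now sum over the $O(1/\varepsilon)$ good arcs, and account for $B$, the other arcs and the discarded elements. The total is
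\[
c_\Gamma(2X)^\delta\mu(\II)\int h_z^{-\delta}\min(1,G_*/s)^\delta d\mu+O(X^\delta/S).
\]
Summing over $z$ proves the first claim. The second follows from the same argument with each minimum in Step 4 replaced by $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
We may assume that $X$ is large. The count of $\Aa_{X,\II}$ is in Proposition \ref{births}. For $s<S$, that proposition and \eqref{telescope} give the formula for $N_{X,\II}(s/X)$, with error $O(X^\delta/S)$. Letting $X\to\infty$ shows that $F$ is nondecreasing.

The function $r\mapsto\min(1,r/s)^\delta$ is nondecreasing and subadditive. So the integrand in \eqref{formula} lies between $0$ and $(m/s)^\delta$, and Lemma \ref{minbound} gives
\[
0\le1-F(s)\le(C_1/s)^\delta .
\]
Thus $F(\infty)=1$. Since $m>0$ almost surely, dominated convergence gives $F(0+)=0$.

For $s\ge S$, we have $N_{X,\II}(s/X)\le N_{X,\II}(S/(2X))\ll X^\delta S^{-\delta}$. The main term satisfies the same bound. So the error is $O(X^\delta S^{-\delta})$ for every $s>0$, and this is a power saving.
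\end{proof}

\section{Analyzing the Limiting Distribution}\label{seclimit}

For bounded Borel sets $E\subset(0,\infty)$, put
\[
\nu(E)=\ee\big[G_+^\delta\one_E(G_+)+G_-^\delta\one_E(G_-)-G_0^\delta\one_E(G_0)\big].
\]
This is a finite signed measure on each bounded interval, and $V(s)=\nu((0,s])$. By Lemma \ref{laws}, $\nu$ has no atoms and is carried by a Borel set of dimension at most $\delta$.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
For $0<G\le\infty$,
\[
1-\min(1,G/s)^\delta=\int_0^s\delta r^{-1-\delta}G^\delta\one\{G\le r\}\,dr .
\]
Apply this to $G_+,G_-,G_0$ and take expectations. We get $F(s)=\int_0^s\delta r^{-1-\delta}V(r)\,dr$. The function $V$ is continuous, because $\nu$ has no atoms.
\end{proof}

From now on $\delta<1$. The following lemma is used for the sharper form of (iii) and for Corollary \ref{scales}.

\begin{lem}\label{sandwich}
If $\Gamma_0$ has no parabolic elements, there is $s_1>0$ such that, for large $X$, all $X'\ge X$ and all $\ell\ge s_1/X$,
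\[
N_X(\ell+s_1/X)\le N_{X'}(\ell)\le N_X(\ell).
\]
\end{lem}

\begin{proof}
Let $v=\gamma z$ with $v_0>X$, so that $t(\gamma)\ge\log X-O(1)$. As $\Gamma$ is convex cocompact, the segment $[o,\gamma o]$ stays within a bounded distance of $\Gamma o$. Choose $\gamma_1o$ within that distance of the point of the segment at distance $\log X-C$ from $o$. If the constant $C$ is large, then $\gamma_1z\in Z_X$. Also $\gamma_1^+=\gamma^++O(1/X)$.

By Lemma \ref{basic}(a), there is therefore an $s_1$ such that every direction of $Z$ is within $s_1/(2X)$ of a direction of $Z_X$. So, in passing from $Z_X$ to $Z_{X'}$, a gap is subdivided only within $s_1/(2X)$ of its ends. It yields at most one gap longer than $s_1/X$, and it yields one that is shorter than itself by at most $s_1/X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Put $a=m^\delta-\int_M^{M+m}\delta r^{\delta-1}dr$, where the integral is $0$ if $M=\infty$. Then $A=\ee[a]$. By strict concavity, $0<a\le m^\delta\le C_1^\delta$ almost surely, so $0<A<\infty$. For $s\ge C_1$, formula \eqref{formula} gives
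\begin{align*}
s^\delta(1-F(s))-A&=\ee\big[m^\delta+\min(s,M)^\delta-\min(s,M+m)^\delta-a\big]\\
&=\ee\int_M^{M+m}\delta r^{\delta-1}\one\{r>s\}\,dr .
\end{align*}
The last expression lies between $0$ and $\delta C_1s^{\delta-1}$. This proves the general estimate.

Suppose there are no parabolic elements. In Lemma \ref{sandwich} take $\ell=s/X$ and $X'=\lambda X$, where $s\ge s_1$ and $\lambda\ge1$. Letting $X\to\infty$ and using (i), we find
\[
1-F(s+s_1)\le\lambda^\delta(1-F(\lambda s)).
\]
As $\lambda\to\infty$, the right side tends to $As^{-\delta}$. Hence $1-F(s)\le A(s-s_1)^{-\delta}=As^{-\delta}+O(s^{-1-\delta})$ for large $s$.
\end{proof}

\begin{lem}\label{holder}
Let $0<\alpha\le1$. Let $\omega$ be a finite signed measure on an open interval, carried by a Borel set $E$ of $\alpha$-dimensional Hausdorff measure zero. If $|\omega(J)|\le C|J|^\alpha$ for all subintervals $J$, then $\omega=0$.
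\end{lem}

\begin{proof}
Let $K\subset E$ be compact and let $\rho>0$. Choose an open set $W\supset K$ with $|\omega|(W\setminus K)<\rho$. Cover $K$ by finitely many open intervals $J_i\subset W$ with $\sum|J_i|^\alpha<\rho$. Merging overlapping intervals does not increase this sum, so we may take them disjoint. Then $|\omega(K)|\le\sum|\omega(J_i)|+\rho\le(C+1)\rho$. Thus $\omega$ vanishes on compact subsets of $E$, and so $\omega=0$ by regularity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iv)]
The function $V$ is the distribution function of $\nu$, so it is locally of bounded variation. Since $\delta<1$, the measure $\nu$ is singular, and $V'=0$ almost everywhere. We have $V(0+)=0$, and $V$ is not identically zero because $F$ is not. So $V$ is nonconstant.

Suppose $F'$ is $\alpha$-H\"older on an open interval, with $\delta<\alpha\le1$. Then $V$ is locally $\alpha$-H\"older there. By Lemma \ref{holder}, $\nu$ vanishes on the interval, so $V$ is constant on it.
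\end{proof}

\begin{proof}[Proof of Theorem \ref{staircase}]
Here $q=0$. By \eqref{iplimit} and Lemma \ref{basic}(c),
\begin{equation}\label{finite}
y_u(\xi)<1\quad\Longrightarrow\quad x_u(\xi)^2>2\ip uz\gg u_0 .
\end{equation}
So $s_0>0$, and $V=0$ on $(0,s_0)$. Let $a$ be as in the proof of Theorem \ref{main}(iii). The integrand of $V(s)$ equals $a$ if $G_0\le s$, is at least $m^\delta\ge a$ if $m\le s<G_0$, and is $0$ if $s<m$. Hence $V(s)\ge\ee[a\one\{m\le s\}]>0$ for $s>s_0$. This proves (i).

Fix any $S>0$; constants may now depend on $S$. By \eqref{finite}, only finitely many $u$ can satisfy $y_u<1$ and $|x_u|\le S$ at some point of $\Lambda$. By Lemma \ref{laws}, on $(0,S)$ the measure $|\nu|$ is therefore bounded by a constant times a finite sum of push-forwards of $\mu$ under functions $x_u-x_w$ with $u\ne w$.

The function $p(\xi)=\cot\frac{\xi-\theta(z)}2$ is a smooth coordinate near $\Lambda$. Since $h_u(\xi)=2u_0\sin^2\frac{\xi-\theta(u)}2$, a direct calculation gives
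\[
x_u(\xi)=\frac{2z_0}{p(\theta(u))-p(\xi)}\qquad(u\ne z).
\]
So, as a function of $p\in\RR$, each $x_u-x_w$ has at most one critical point, and that point is nondegenerate. The preimage in $\Lambda$ of an interval of length $r$ is thus covered by $O(1)$ arcs of length $O(r^{1/2})$. It is covered by $O(1)$ arcs of length $O(r)$ if the interval stays a fixed distance from the finitely many critical values. Now (P2), with $\kappa=\delta$, proves (ii).

Let $\Sigma$ be the support of $\nu$. The set $\Sigma\cap(0,S)$ lies in finitely many Lipschitz images of $\Lambda$, so $\dim\Sigma\le\delta$. Suppose $\dim\Sigma<\delta$. Then (ii) and Lemma \ref{holder}, with $\alpha=\delta$, show that $\nu$ vanishes outside a discrete set. As $\nu$ has no atoms, $\nu=0$, which contradicts Theorem \ref{main}(iv). So $\dim\Sigma=\delta$.

On each component of the complement of $\Sigma$, the function $V$ is constant, which gives the stated form of $F$. It is nonconstant near each point of $\Sigma$, so Theorem \ref{main}(iv) completes the proof of (iii).
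\end{proof}

\begin{proof}[Proof of Corollary \ref{scales}]
By Theorem \ref{main}, for $s\ge1$ we have $1-F(s)\asymp s^{-\delta}$ and $1-F(s)=As^{-\delta}(1+O(1/s))$. The main term is thus $\asymp\ell^{-\delta}$. Since $N_X(\ell)\le2\pi/\ell$, we may assume that $\ell$ is small. Put $b=\eta/2$.

If $X\ell\le\ell^{-b}$, Theorem \ref{main}(i) gives a relative error $O((X\ell)^\delta X^{-\eta})=O(\ell^{\eta-b})=O(\ell^b)$.

Otherwise put $X_1=\ell^{-1-b}<X$. By Lemma \ref{sandwich},
\[
N_{X_1}(\ell+s_1/X_1)\le N_X(\ell)\le N_{X_1}(\ell).
\]
By Theorem \ref{main}(i) and (iii), both outer terms equal $c_0A\ell^{-\delta}(1+O(\ell^b))$. So does $c_0X^\delta(1-F(X\ell))$. This proves the first claim.

The moment of order $\beta$ equals
\[
\int_0^{2\pi X}\beta s^{\beta-1}\,\frac{N_X(s/X)}{c_0X^\delta}\,ds .
\]
The fraction is $O(\min(1,s^{-\delta}))$ and tends to $1-F(s)$. For $\beta<\delta$, apply dominated convergence. For $\beta=\delta$, the ranges $s<1$ and $s>X$ contribute $O(1)$. On $[1,X]$ the integrand is $\delta As^{-1}\big(1+O(s^{-1}+(s/X)^b)\big)$, which integrates to $\delta A\log X+O(1)$.
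\end{proof}

\appendix
\section{The bisector count from exponential mixing}\label{app}

We prove Theorem \ref{bisector} by the mixing method of Margulis, in the form used by Roblin \cite{Ro03}. In this appendix $|\xi-\zeta|$ denotes chordal distance.

Give a unit tangent vector with base point $p$ the coordinates $(\xi,\zeta,\sigma)$. Here $\xi$ and $\zeta$ are its backward and forward endpoints, and $\sigma=-\log h_p(\zeta)$. The geodesic flow $g^r$ adds $r$ to $\sigma$, and
\[
\gamma(\xi,\zeta,\sigma)=(\gamma\xi,\gamma\zeta,\sigma-\log|\gamma'(\zeta)|).
\]
The measure $|\xi-\zeta|^{-2\delta}d\mu(\xi)\,d\mu(\zeta)\,d\sigma$ descends to the Bowen--Margulis--Sullivan measure $\mathfrak m$ on $\Gamma\backslash T^1\DD$, whose total mass $|\mathfrak m|$ is finite. We use the following theorem: there are $k\ge1$ and $\eta_1\in(0,\delta)$ such that, for smooth compactly supported $f_1,f_2$ and $r\ge0$,
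\begin{equation}\label{mixing}
\int f_1\cdot(f_2\circ g^r)\,d\mathfrak m=\frac{\mathfrak m(f_1)\mathfrak m(f_2)}{|\mathfrak m|}+O\big(e^{-\eta_1r}\|f_1\|_{C^k}\|f_2\|_{C^k}\big).
\end{equation}
Without parabolic elements this is due to Stoyanov \cite{St11}; see \cite[Theorem 1.1]{SW21}. With parabolic elements it is \cite[Theorem 1.1]{LP23}.

Write $t=t(\gamma)$. We have
\[
|\gamma'(\zeta)|^{-1}=e^{-t}+\tfrac12\sinh t\,|\zeta-\gamma^-|^2,\qquad|\gamma'(\zeta)|=e^{-t}+\tfrac12\sinh t\,|\gamma\zeta-\gamma^+|^2 .
\]
Consequently, if $t$ is large and
\begin{equation}\label{separated}
|\zeta-\gamma^-|\gg1,\qquad|\xi-\gamma^+|\gg1,
\end{equation}
then
\begin{equation}\label{contract}
\begin{gathered}
\gamma\zeta=\gamma^++O(e^{-t}),\qquad\gamma^{-1}\xi=\gamma^-+O(e^{-t}),\\
Q:=|\gamma'(\zeta)|\,|\gamma^{-1}\xi-\zeta|^2=4e^{-t}(1+O(e^{-t})).
\end{gathered}
\end{equation}

Let $\rho>0$ be small. Take smooth functions $0\le\varphi,\psi\le1$ on the circle, and a smooth even function $\chi\ge0$ supported in $[-\rho,\rho]$ with $\int\chi=1$. Assume that all three have $C^k$ norm $O(\rho^{-k-1})$. Below, $C$ denotes constants depending only on $k$.

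Using a fixed partition of unity, we may assume that $\varphi$ and $\psi$ are supported in short arcs. We can then choose smooth $\alpha,\beta\ge0$ from a fixed finite family so that $\mu(\alpha)=\mu(\beta)=1$, the supports of $\alpha$ and $\varphi$ are at distance $\gg1$, and so are those of $\beta$ and $\psi$. Let $f_1,f_2$ be the sums over $\Gamma$ of the translates of
\[
|\xi-\zeta|^{2\delta}\alpha(\xi)\varphi(\zeta)\chi(\sigma)\qquad\text{and}\qquad|\xi-\zeta|^{2\delta}\psi(\xi)\beta(\zeta)\,\chi\Big(\sigma+\log\frac{|\xi-\zeta|^2}4\Big).
\]
These two functions are supported in a fixed compact set, and $\mathfrak m(f_1)=\mu(\varphi)$, $\mathfrak m(f_2)=\mu(\psi)$.

Unfold the left side of \eqref{mixing} into a sum over $\gamma$, and write the forward endpoint in the term of $\gamma$ as $\gamma\zeta$. By (P1), this term is
\begin{equation}\label{term}
\iint\alpha(\xi)\beta(\zeta)\,\varphi(\gamma\zeta)\,\psi(\gamma^{-1}\xi)\,Q^\delta\,(\chi*\chi)\Big(r+\log\frac Q4\Big)\,d\mu(\xi)\,d\mu(\zeta).
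\end{equation}
By compactness of the supports, it vanishes unless $t=r+O(1)$. Assume this, with $r$ large.

Where the integrand is nonzero, we have $Q\asymp e^{-t}$ and $|\gamma^{-1}\xi-\zeta|\asymp|\xi-\gamma\zeta|\asymp1$. Since also $Q=|(\gamma^{-1})'(\xi)|\,|\xi-\gamma\zeta|^2$, both $|\gamma'(\zeta)|$ and $|(\gamma^{-1})'(\xi)|$ are $\asymp e^{-t}$. This forces \eqref{separated}. Condition \eqref{separated} also holds wherever $\alpha(\xi)\beta(\zeta)\varphi(\gamma^+)\psi(\gamma^-)\ne0$. So, by \eqref{contract}, the term \eqref{term} equals
\[
4^\delta e^{-\delta t}\big(\varphi(\gamma^+)\psi(\gamma^-)(\chi*\chi)(r-t)+O(\rho^{-C}e^{-t})\big).
\]
Sum over $\gamma$, using (P1) for the errors, and compare with \eqref{mixing}. This gives
\[
\sum_{\gamma\in\Gamma}e^{-\delta t(\gamma)}\varphi(\gamma^+)\psi(\gamma^-)(\chi*\chi)(r-t(\gamma))=\frac{\mu(\varphi)\mu(\psi)}{4^\delta|\mathfrak m|}+O(\rho^{-C}e^{-\eta_1r}).
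\]
For bounded $r\ge0$ the same estimate is trivial.

Multiply by $e^{\delta r}$ and integrate over $0\le r\le R$. Then $\varphi(\gamma^+)\psi(\gamma^-)$ receives a weight between $0$ and $1+O(\rho)$. The weight is $1+O(\rho)$ if $2\rho\le t(\gamma)\le R-2\rho$, and it is $0$ if $t(\gamma)\ge R+2\rho$.

Now take $R=\log Y\pm2\rho$. Let $\varphi,\psi$ be majorants or minorants of $\one_\II,\one_\JJ$ that differ from them only within $\rho$ of the endpoints. By (P2), for large $Y$ the count in Theorem \ref{bisector} is
\[
\frac{\mu(\II)\mu(\JJ)}{\delta4^\delta|\mathfrak m|}\,Y^\delta+O\big(\rho^\kappa Y^\delta+\rho^{-C}Y^{\delta-\eta_1}\big).
\]
The choice $\rho=Y^{-\eta_1/(C+\kappa)}$ proves the theorem for large $Y$. For bounded $Y$ it is trivial. \qed

\end{document}
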